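\documentclass[envcountsame,envcountsect]{llncs}
\usepackage{amsmath,amssymb,enumerate}

\title{Queue actions via cheapest cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\bN}{{\mathbb N}}
\renewcommand{\bar}{\overline}
\newcommand{\conj}{\overset{*}{\sim}}
\newcommand{\nf}{\mathsf{nf}}
\newcommand{\NF}{\mathsf{NF}}
\newcommand{\ow}{\mathsf{ow}}
\newcommand{\sh}[1]{\langle #1,\bar{#1}\rangle}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the normal form theorem of Huschenbett, Kuske, and
Zetzsche for the monoid of queue actions. It rests on a closed formula for the
effect of a sequence of actions on a queue. The same formula yields their
description of the multiplication and their characterizations of conjugacy and
of the recognizable subsets, without any calculation with defining relations.
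\end{abstract}

\section{Introduction}

A fifo-queue is accessed by appending letters at one end and removing them at
the other. Each finite sequence of such actions defines a partial map on queue
contents, and these maps form a monoid $\cQ$. Its study was begun by
Huschenbett, Kuske, and Zetzsche~\cite{HKZ14}, who call three of their theorems
main results. The first (Theorem~4.3 there) provides a normal form for the
elements of $\cQ$, computed by a finite convergent semi-Thue system. The second
(Theorem~5.5) gives the normal form of a product, and the third (Theorem~9.5)
characterizes the recognizable subsets. In this paper, we prove all three in
full, starting from the definition of $\cQ$.

The original proofs are syntactic. Three equations are verified by case
distinctions and extended by induction to identities between shuffled words.
Confluence is checked on critical pairs, distinct normal forms are separated by
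test queues, and products are normalized by a further induction. The theorem on
recognizable sets then takes eight more lemmas and propositions. This
description of $\cQ$ underlies the work of Kuske and Prianychnykova on trace
submonoids~\cite{KP16}. K\"ocher, Kuske, and Prianychnykova~\cite{KKP18}
extended it, again by means of a convergent system, to partially lossy queues,
and K\"ocher~\cite{Koe22} characterized the recognizable sets in that setting.
We consider reliable queues only.

Our starting point is a number that can be read off any sequence $w$ of
actions. Cut $w$ in two, count the writes to the left and the reads to the
right of the cut, and let $c(w)$ be the least total obtainable in this way.
Section~\ref{S-action} expresses the effect of $w$ on a queue in terms of
$c(w)$, the word written, and the word read (Lemma~\ref{L-action}). This gives
a direct test for two sequences to act alike. The normal form theorem follows
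in section~\ref{S-nf}, with confluence as a by-product, and it comes with an
explicit formula for the normal form. Since $c$ of a product is a minimum of
two terms, the multiplication theorem takes a few lines
(section~\ref{S-mult}). Section~\ref{S-conj} obtains the characterization of
conjugacy \cite[Theorem~6.4]{HKZ14} from the same test. Finally,
section~\ref{S-rec} derives the theorem on recognizable sets from the
regularity of the condition $c(w)<k$ and one pumping argument.

Several ingredients have precedents. Relating the contents of a queue before
and after a run by a word equation is standard in the verification of fifo
systems (see, e.g.,~\cite{FP19}), and the number of reads in $w$ minus $c(w)$
is the familiar least initial value on which a counter can execute $w$. The
closest precedent is in \cite{HKZ14} itself: the words called
\emph{$k$-shuffled} there are those with $c(w)\ge k$, so our formula for the
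overlap width is implicit in their Lemma~9.6. That lemma is derived from the
finished rewriting theory, by induction along a derivation. The simplification
comes from proving the formula first, directly from the action, and deducing
everything else from it. Sections~\ref{S-conj} and~\ref{S-rec} also retain
three ideas of \cite{HKZ14}: rotating a word letter by letter, splitting a set
along the chain of the sets $\Omega_k$, and shortening a block of reads by
pumping. We follow the notation of that paper but use none of its results.

\section{Preliminaries}

The empty word is $\varepsilon$, the length of a word $u$ is $|u|$, and its
reversal is $u^R$. A subset $L$ of a monoid $M$ is \emph{recognizable} if
$L=\phi^{-1}(\phi(L))$ for some morphism $\phi$ from $M$ to a finite monoid.
The recognizable subsets of a finitely generated free monoid are the regular
languages, whose usual closure properties we use freely. We also need the
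following textbook fact (cf.~\cite{Ber79}): if $\Sigma$ is finite and
$\eta\colon\Sigma^*\to M$ is a surjective morphism, then $L\subseteq M$ is
recognizable if and only if $\eta^{-1}(L)$ is regular.

\section{Definition and the action of a word}\label{S-action}

Fix a finite alphabet $A$ with $|A|\ge2$ and a disjoint copy
$\bar A=\{\bar a\mid a\in A\}$, and let $\Sigma=A\cup\bar A$. The letter $a$
stands for writing $a$, and $\bar a$ for reading it. For $v=a_1\dots a_n\in
A^*$, put $\bar v=\bar{a_1}\dots\bar{a_n}$. The monoid $\Sigma^*$ acts from the
right on $A^*\cup\{\bot\}$. The error state $\bot$ is fixed by every letter,
and for $x\in A^*$ and $a\in A$,
\[
  x.a=xa\,,\qquad (ax).\bar a=x\,,\qquad
  x.\bar a=\bot\ \text{ if } x\notin aA^*\,.
\]
We say that $w$ \emph{succeeds} on $x$ if $x.w\ne\bot$. Write $w\equiv w'$ if
$x.w=x.w'$ for all $x\in A^*$. The \emph{monoid of queue actions} is the
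quotient $\cQ=\Sigma^*/\mathord{\equiv}$, and $\eta\colon w\mapsto[w]$ is the
quotient map. The \emph{projections} $\pi,\bar\pi\colon\Sigma^*\to A^*$ are the
morphisms that extract the word written and the word read:
$\pi(a)=\bar\pi(\bar a)=a$ and $\pi(\bar a)=\bar\pi(a)=\varepsilon$.

\begin{definition}
  Let $w\in\Sigma^*$. A \emph{cut} of $w$ is a factorization $w=w_1w_2$. Its
  \emph{cost} is $|\pi(w_1)|+|\bar\pi(w_2)|$, and $c(w)$ denotes the least cost
  of a cut.

  An \emph{overlap} of $w$ is a suffix of $\bar\pi(w)$ that is a prefix of
  $\pi(w)$. The \emph{overlap width} of $w$ is
  \[
    \ow(w)=\max\{\,|y| : y \text{ is an overlap of } w,\ |y|\le c(w)\,\}\,.
  \]
\end{definition}

\noindent
The maximum exists because $\varepsilon$ is always an overlap. Note that the
overlaps depend only on the projections and that there is at most one of each
length.

\begin{example}\label{E-running}
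  The cuts of $w=a\,\bar a\,b\,\bar b\,\bar a\,a$, from left to right, cost
  $3,4,3,4,3,2,3$. Both projections equal $aba$, so the overlaps are
  $\varepsilon$, $a$, and $aba$. Thus $c(w)=2$ and $\ow(w)=1$.
\end{example}

\begin{lemma}\label{L-action}
  For $w\in\Sigma^*$ and $x,x'\in A^*$, we have $x.w=x'$ if and only if
  \[
    x\,\pi(w)=\bar\pi(w)\,x'\qquad\text{and}\qquad
    |\bar\pi(w)|-|x|\le\ow(w)\,.
  \]
\end{lemma}

\begin{proof}
  Letters leave a queue in the order in which they entered. Hence, by
  induction on $|w|$, the word $w$ succeeds on $x$ if and only if
  \begin{equation}\label{eq-prefix}
    \bar\pi(w_1)\text{ is a prefix of }x\,\pi(w_1)
    \text{ for every cut }w=w_1w_2\,,
  \end{equation}
  and in that case $x\,\pi(w)=\bar\pi(w)\,(x.w)$. So we may assume
  $x\,\pi(w)=\bar\pi(w)\,x'$, and it remains to show that \eqref{eq-prefix} is
  equivalent to the stated inequality.

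  Now $\bar\pi(w_1)$ and $x\,\pi(w_1)$ are prefixes of one word, so
  \eqref{eq-prefix} just says $|\bar\pi(w_1)|\le|x|+|\pi(w_1)|$ for every cut.
  Adding $|\bar\pi(w_2)|-|x|$ to both sides turns this into
  $|\bar\pi(w)|-|x|\le c(w)$. By the assumed equation, $|\bar\pi(w)|-|x|$ is
  negative or the length of an overlap. It is therefore at most $c(w)$ if and
  only if it is at most $\ow(w)$.\qed
\end{proof}

\begin{proposition}\label{P-test}
  Two words over $\Sigma$ are equivalent if and only if they agree in $\pi$,
  $\bar\pi$, and $\ow$. Moreover, a shortest queue on which $w$ succeeds has
  length $|\bar\pi(w)|-\ow(w)$.
\end{proposition}

\begin{proof}
  Let $v=\bar\pi(w)$ and write $v=xy$, where $y$ is the overlap of length
  $\ow(w)$. By Lemma~\ref{L-action}, $w$ succeeds on $x$ and on no shorter
  queue. This is the second claim.

  The lemma also shows that $\pi(w)$, $\bar\pi(w)$, and $\ow(w)$ determine the
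  action of~$w$. Conversely, the action determines them. For all large $n$, the
  queues of length $n$ on which $w$ succeeds form the set $vA^{n-|v|}$. As
  $|A|\ge2$, their longest common prefix is $v$. Knowing $v$, we obtain
  $\pi(w)=v.w$, and $\ow(w)$ from the second claim.\qed
\end{proof}

\noindent
Consequently, we may speak of the projections, the overlaps, and the overlap
width of an element of $\cQ$. We next compute the overlap width for words of
two special shapes. For $y=a_1\dots a_n\in A^*$, let
$\sh{y}=a_1\bar{a_1}\dots a_n\bar{a_n}$.

\begin{lemma}\label{L-shapes}
  Let $v,x,y,z\in A^*$.
  \begin{enumerate}[(1)]
  \item The word $w=\bar x\sh{y}z$ satisfies $c(w)=\ow(w)=|y|$.
  \item The overlap width of $w=x\bar vz$ is the greatest length $\le|x|$ of an
    overlap of $w$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) Every cut pays for at least one letter in each of the $|y|$ factors
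  $a\bar a$, and the cut after $\bar x$ costs exactly $|y|$. Furthermore, $y$
  is an overlap.

  (2) Every cut has all of $x$ on its left or all of $\bar v$ on its right. The
  cuts after $\bar v$ and before $x$ cost $|x|$ and $|v|$, respectively. Thus
  $c(w)=\min(|x|,|v|)$, and no overlap is longer than $v$ anyway.\qed
\end{proof}

\noindent
Finally, let $\delta(w)$ arise from $w$ by reversing it and exchanging $a$ with
$\bar a$ for all $a\in A$. Then $\pi(\delta(w))=\bar\pi(w)^R$ and
$\bar\pi(\delta(w))=\pi(w)^R$, so $\delta$ reverses overlaps. It also maps cuts
to cuts of the same cost and hence preserves $\ow$. By
Proposition~\ref{P-test}, $\delta$ induces an involutive anti-automorphism of
$\cQ$, the \emph{duality}.

\section{The normal form}\label{S-nf}

Let $\NF=\{\bar x\sh{y}z\mid x,y,z\in A^*\}$, and let $R$ be the semi-Thue
system with the following rules, where $a,b\in A$:
\[
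  a\bar b\to\bar ba\ \ (a\ne b)\,,\qquad
  ab\bar b\to a\bar bb\,,\qquad
  a\bar a\,\bar b\to\bar aa\bar b\,.
\]

\begin{theorem}\label{T-nf}
  \begin{enumerate}[(1)]
  \item The restriction of $\eta$ to $\NF$ is a bijection onto $\cQ$. The word
    from $\NF$ in the class of $w$ is $\nf(w)=\bar x\sh{y}z$, where $y$ is the
    longest overlap of $w$ with $|y|\le c(w)$, $\bar\pi(w)=xy$, and
    $\pi(w)=yz$.
  \item The system $R$ is terminating and confluent, its set of irreducible
    words is $\NF$, and it reduces every word $w$ to $\nf(w)$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  (1) By Proposition~\ref{P-test} and Lemma~\ref{L-shapes}(1),
  $w\equiv\bar x\sh{y}z$ holds if and only if $\bar\pi(w)=xy$, $\pi(w)=yz$, and
  $\ow(w)=|y|$. These conditions have exactly one solution, the one stated.

  (2) The two sides of a rule have the same projections. In the first rule,
  their only overlap is $\varepsilon$, and in the other two, both sides have
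  $c=1$. By Proposition~\ref{P-test}, rewriting therefore preserves the class
  of a word. It terminates because each step moves a read to the left past a
  write.

  No left-hand side occurs in a word from $\NF$. Conversely, let $w$ be
  irreducible. By the first rule, its factors from $A\bar A$ have the form
  $a\bar a$. By the other two, it then has no factor from $AA\bar A$ or
  $A\bar A\,\bar A$. After deleting the leading reads and the trailing writes,
  $w$ is a product of blocks from $A^+\bar A^+$, and each of these must be some
  $a\bar a$. Hence $w\in\NF$.

  Thus every maximal derivation from a word $w$ ends in a word from $\NF$ that
  is equivalent to $w$. By (1), this word is $\nf(w)$. In particular, $R$ is
  confluent.\qed
\end{proof}

\noindent
For instance, the word in Example~\ref{E-running} has the normal form
$\bar{ab}\,a\bar a\,ba$. In \cite{HKZ14}, the overlap width is defined as the
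length of $y$ in the normal form. By Theorem~\ref{T-nf}(1), this agrees with
our definition.

\section{Multiplication}\label{S-mult}

The formula for $\nf$ applies to arbitrary words, and so in particular to a
product of two normal forms.

\begin{theorem}
  Let $w=\bar{u_1}\sh{u_2}u_3$ and $w'=\bar{v_1}\sh{v_2}v_3$ be words from
  $\NF$. Write $u_2v_1v_2=rs$ and $u_2u_3v_2=st$ with $s$ as long as possible.
  Then
  \[
    \nf(ww')=\bar{u_1r}\,\sh{s}\,tv_3\,.
  \]
\end{theorem}

\begin{proof}
  A cut of $ww'$ lies in $w$ or in $w'$. With Lemma~\ref{L-shapes}(1), this
  gives
  \[
    c(ww')=\min\bigl(c(w)+|\bar\pi(w')|,\ |\pi(w)|+c(w')\bigr)
          =\min(|rs|,|st|)\,.
  \]
  Since $\bar\pi(ww')=u_1rs$ and $\pi(ww')=stv_3$, the overlaps of length at
  most $c(ww')$ are the suffixes of $rs$ that are prefixes of $st$. The longest
  of them is $s$, and Theorem~\ref{T-nf}(1) applies.\qed
\end{proof}

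\section{Conjugacy}\label{S-conj}

For elements $p,q$ of a monoid, write $p\approx q$ if $pz=zq$ for some $z$, and
$p\sim q$ if $p=xy$ and $q=yx$ for some $x,y$. Let $\conj$ be the transitive
closure of $\sim$, which is an equivalence relation. In a free monoid,
$\approx$ and $\sim$ coincide \cite[Prop.~1.3.4]{Lot83}.

\begin{lemma}\label{L-rotate}
  If $u\sim u'$ and $v\sim v'$ in $A^*$, then $[u\bar v]\conj[u'\bar{v'}]$.
\end{lemma}

\begin{proof}
  Since $\delta(u\bar v)=v^R\bar{u^R}$ and $\delta$ preserves $\sim$, it
  suffices to treat the case $v=v'$. We may assume $u\ne\varepsilon$. The
  distinct cyclic shifts of $u$ form a cycle with edges $ay\mapsto ya$, where
  $a\in A$. For each edge, $[ay\bar v]\sim[y\bar va]$. By
  Lemma~\ref{L-shapes}(2) and Proposition~\ref{P-test}, we have
  $y\bar va\equiv ya\bar v$ unless $ya$ is a suffix of $v$. As $v$ has at most
  one suffix of length $|u|$, this exception concerns at most one edge. Without
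  that edge, the cycle is still connected.\qed
\end{proof}

\begin{theorem}
  For $p,q\in\cQ$, each of $p\conj q$, $p\approx q$, and $q\approx p$ holds if
  and only if $\pi(p)\sim\pi(q)$ and $\bar\pi(p)\sim\bar\pi(q)$.
\end{theorem}

\begin{proof}
  As $\approx$ is transitive and $(xy)x=x(yx)$, the relation $p\conj q$ implies
  both $p\approx q$ and $q\approx p$. Either of these implies the condition on
  the projections, because $\pi$ and $\bar\pi$ are morphisms into $A^*$.

  Now assume that condition. Let $v=\bar\pi(p)$ and $\pi(p)=yz$ with
  $|y|=\ow(p)$. By Lemma~\ref{L-shapes}(2) and Proposition~\ref{P-test},
  $p=[y\bar vz]\sim[zy\bar v]$. Lemma~\ref{L-rotate} then gives
  $p\conj[\pi(p)\,\bar{\bar\pi(p)}]$. The same holds for $q$, and one more
  application of that lemma yields $p\conj q$.\qed
\end{proof}

\section{Recognizable subsets}\label{S-rec}

Besides regular conditions on the projections, the characterization uses the
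following sets from \cite{HKZ14}.

\begin{definition}
  For $k\in\bN$, let $\Omega_k$ consist of those $q\in\cQ$ for which no
  $p\ne q$ with the same projections as $q$ satisfies $\ow(q)\le\ow(p)\le k$.
\end{definition}

\begin{theorem}\label{T-rec}
  The following conditions on a set $L\subseteq\cQ$ are equivalent:
  \begin{enumerate}[(1)]
  \item $L$ is recognizable.
  \item The language $\eta^{-1}(L)\cap A^*\bar A^*A^*$ is regular.
  \item The language $\eta^{-1}(L)\cap\bar A^*A^*\bar A^*$ is regular.
  \item $L$ lies in the Boolean algebra generated by the sets $\Omega_k$ for
    $k\in\bN$ and the sets $\pi^{-1}(S)$ and $\bar\pi^{-1}(S)$ for regular
    $S\subseteq A^*$.
  \end{enumerate}
\end{theorem}

\noindent
We prove the theorem after two lemmas. By Theorem~\ref{T-nf}(1), the elements
with the same projections as $q$ correspond one-to-one to the overlaps of $q$.
Hence
\begin{equation}\label{eq-omega}
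  q\in\Omega_k\iff q\text{ has no overlap }y\text{ with }\ow(q)<|y|\le k\,.
\end{equation}
In particular, $\cQ=\Omega_0\supseteq\Omega_1\supseteq\dotsb$.

For $u,v\in A^*$ and $i\in\bN$, let $W_i(u,v)$ be the word obtained by
inserting $\bar v$ into $u$ after the first $i$ letters, or at the end if
$|u|<i$. For $q\in\cQ$, put $W_i(q)=W_i(\pi(q),\bar\pi(q))$. By
Lemma~\ref{L-shapes}(2),
\begin{equation}\label{eq-W}
  \ow(W_i(u,v))\text{ is the greatest length}\le i\text{ of an overlap of }
  u\bar v\,.
\end{equation}

\begin{lemma}\label{L-omega}
  Let $k\in\bN$.
  \begin{enumerate}[(1)]
  \item The set $\Omega_k$ is recognizable.
  \item If $q\in\Omega_k$, then $q=[W_i(q)]$ for some $i\ge k$. If moreover
    $q\notin\Omega_{k+1}$, then $q=[W_k(q)]$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) By \eqref{eq-omega} and the definition of $\ow$, we have
  $[w]\notin\Omega_k$ if and only if $w$ has an overlap $y$ with
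  $c(w)<|y|\le k$. These words $w$ form the regular language
  \[
    \bigcup_{|y|\le k}\ \bigcup_{i+j<|y|}
      \pi^{-1}(yA^*)\cap\bar\pi^{-1}(A^*y)\cap
      \bigl(\pi^{-1}(A^i)\cdot\bar\pi^{-1}(A^j)\bigr)\,,
  \]
  where the preimages are taken in $\Sigma^*$.

  (2) Let $i=\max(k,\ow(q))$. By \eqref{eq-omega} and \eqref{eq-W}, $W_i(q)$
  has overlap width $\ow(q)$, so it represents $q$. If $q\notin\Omega_{k+1}$,
  then \eqref{eq-omega} gives $\ow(q)\le k$, i.e., $i=k$.\qed
\end{proof}

\begin{lemma}\label{L-pump}
  Let $L\subseteq\cQ$ be such that $K=\eta^{-1}(L)\cap A^*\bar A^*A^*$ is
  recognized by a morphism $\phi$ from $\Sigma^*$ to a monoid with $k$
  elements. For $i\in\bN$, let
  \[
    L_i=\{q\in\cQ\mid W_i(q)\in K\}\,.
  \]
  Then each $L_i$ is a finite union of sets $\pi^{-1}(S)\cap\bar\pi^{-1}(T)$
  with $S$ and $T$ regular, and $L_i=L_k$ for all $i\ge k$.
\end{lemma}

\begin{proof}
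  For $m\in\phi(\bar A^*)$, let $v_m$ be a shortest word in the regular
  language $T_m=\{v\in A^*\mid\phi(\bar v)=m\}$. The prefixes of $\bar{v_m}$
  have distinct images under $\phi$, so $|v_m|<k$. Replacing $v\in T_m$ by
  $v_m$ does not change $\phi(W_i(u,v))$. Therefore
  \[
    L_i=\bigcup_m\pi^{-1}(S_{i,m})\cap\bar\pi^{-1}(T_m)
    \quad\text{with}\quad
    S_{i,m}=\{u\in A^*\mid W_i(u,v_m)\in K\}\,.
  \]
  Apart from finitely many words of length less than $i$, the language
  $S_{i,m}$ is the union of the regular languages
  $x\cdot\{z\in A^*\mid x\bar{v_m}z\in K\}$ for $x\in A^i$. So it is regular.

  Now let $i\ge k$. All overlaps of $u\bar{v_m}$ are shorter than $k$, so
  \eqref{eq-W} and Proposition~\ref{P-test} give
  $W_i(u,v_m)\equiv W_k(u,v_m)$. Both words lie in $A^*\bar A^*A^*$, so both or
  neither belong to $K$. Hence $S_{i,m}=S_{k,m}$ and $L_i=L_k$.\qed
\end{proof}

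\begin{proof}[of Theorem~\ref{T-rec}]
  Condition (1) says that $\eta^{-1}(L)$ is regular, so it implies (2) and (3).
  By Lemma~\ref{L-omega}(1) and the closure of the recognizable sets under
  preimages and Boolean operations, (4) implies (1).

  \medskip\noindent\emph{``(2)$\Rightarrow$(4)''.}
  Take $k$ and the sets $L_i$ from Lemma~\ref{L-pump}. Whenever $q=[W_i(q)]$,
  we have $q\in L$ if and only if $q\in L_i$. By Lemma~\ref{L-omega}(2), $L$
  thus agrees with $L_i$ on $\Omega_i\setminus\Omega_{i+1}$. Since $L_i=L_k$
  for $i\ge k$, it also agrees with $L_k$ on $\Omega_k$. Consequently,
  \[
    L=(L_k\cap\Omega_k)\cup
      \bigcup_{i<k}\bigl(L_i\cap(\Omega_i\setminus\Omega_{i+1})\bigr)\,,
  \]
  which has the form required in (4).

  \medskip\noindent\emph{``(3)$\Rightarrow$(1)''.}
  The map $\delta$ preserves regularity and sends the language in (3) to
  $\eta^{-1}(\delta(L))\cap A^*\bar A^*A^*$. So $\delta(L)$ satisfies (2) and
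  hence (1). It follows that $\eta^{-1}(L)=\delta(\eta^{-1}(\delta(L)))$ is
  regular.\qed
\end{proof}

\end{document}
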